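\documentclass[letterpaper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\var}{\varepsilon}
\newcommand{\et}{\widetilde{\varepsilon}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill\rule{1.3ex}{1.3ex}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Near-global optimality of the monotonic schemes for a bilinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

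\begin{document}

\maketitle

\begin{abstract}
The monotonic schemes of quantum control are known to converge to a critical point of the penalized cost functional. We show that this limit is nearly a global maximizer, for a Schr\"odinger equation with a dispersive continuum and finitely many non-resonant, mutually coupled bound states. We first prove that, for any penalty $\alpha$ above a fixed threshold and any horizon $T$, every second order critical point is within $O(\alpha/T)$ of the global maximum. We then prove that the schemes with relaxation parameters different from $1$ reach such a point from every initial guess outside a meagre and Gaussian null set. The order $\alpha/T$ is sharp. Finally, for all the relaxation parameters and every initial guess above an explicit level, we obtain a polynomial bound on the number of iterations needed to reach a nearly perfect yield.
\end{abstract}

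\section{Introduction}

Chemists design laser pulses by maximizing the yield of a quantum process minus a multiple $\alpha$ of the fluence of the field. The monotonic schemes, introduced by Tannor, Kazakov and Orlov after Krotov \cite{TKO} and by Zhu and Rabitz \cite{ZR}, and unified by Maday and Turinici \cite{MT}, are standard tools for this task (see the survey \cite{MP}). Their convergence was studied in \cite{IK,Sal}. Baudouin and Salomon \cite{BS} proved that, for the Schr\"odinger partial differential equation, the whole sequence of controls converges to a critical point. The quality of this limit was left open. It is identified in \cite{BS} as a maximizer only under a condition which reads $\alpha>6T$ with the normalization below, $T$ being the horizon. All the critical controls then have an $L^1$-norm less than $1/6$, so that the state stays close to its free evolution.

The global question has mostly been discussed for finite-level systems without penalty. The absence of spurious local maxima was put forward in \cite{RHR,RRW} (see the objections in \cite{Zh}), proved for a two-level system in \cite{PI}, and challenged by examples in \cite{PT,dFS}. Convergence to a global optimum is known for gradient descent if the endpoint map is a submersion and the iterates do not escape to infinity \cite{W}, for some iterative Lyapunov methods in large time \cite{PR}, and for gradient flows with rough initialization on step-2 nilpotent systems \cite{GaS}. In the presence of continuous spectrum, Mirrahimi \cite{Mir} obtained approximate stabilization of a bound state by a specially designed feedback. We know of no global result for the monotonic schemes in infinite dimension when $\alpha\ll T$, which is the range where a transfer can take place.

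This paper provides such a result, under essentially the spectral assumptions of \cite{Mir}. Consider
$$
i\partial_t\psi=\big(-\Delta+V(x)-\var(t)\mu(x)\big)\psi \ \hbox{ in }\bbR^3,\qquad
J(\var)=\la\psi(T),O\psi(T)\ra-\alpha\int_0^T\var^2dt ,
$$
where $V$ and $\mu$ decay at infinity. The initial state is a superposition of bound states, and $O\geq0$ acts on the bound states and has norm $1$, so that $J\leq1$. We prove that there are constants $\alpha_0$ and $C$ such that, for all $\alpha\geq\alpha_0$, all $T>0$ and almost every initial guess, however large, the limit $\var^\infty$ of the scheme satisfies
\beq\label{intro}
J(\var^\infty)\geq 1-C\,\frac{\alpha}{T},\qquad \|\var^\infty\|_{L^\infty(0,T)}\leq\frac CT .
\eeq
This is Theorem~\ref{main}, in which the two relaxation parameters of the scheme must differ from $1$. Exact global optimality is false (Theorem~\ref{sharp}).

The difficulty can already be seen on the ordinary differential equation $\theta'=\var$, $\theta(0)=0$, with $J(\var)=\cos^2\theta(T)-\alpha\int_0^T\var^2dt$. For each integer $k$ with $|k|\ll T/\alpha$, there is a local maximizer with $\theta(T)$ close to $k\pi$. Its value is about $1-k^2\pi^2\alpha/T$, which may be very negative. In a quantum system the rotations generated by the field do not commute, and one may hope that a long trajectory slips off, like a long geodesic on a sphere (see \cite{LLP} for geodesics on compact groups). Heuristically, a variation which describes a loop of unit size in two non-commuting directions gains an amount $m$, where $m$ measures how far $\psi(T)$ is from an eigenvector of $O$. Spread over the whole horizon, it costs $\alpha/T$. A local maximizer should thus satisfy $m\lesssim\alpha/T$. There are two obstacles to this argument: the available directions rotate with the unknown field, and this field may ionize the system. We handle the first by a Riccati equation and the second by dispersion.

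Section~\ref{sec2} contains the assumptions and two preliminary lemmas. The optimization problem is stated in Section~\ref{sec3}, and the derivatives of $J$ are estimated in Section~\ref{sec4}. In Section~\ref{sec5} we prove that all the second order critical points are nearly optimal. The schemes are recalled in Section~\ref{sec6}, the main theorem is proved in Section~\ref{sec7}, and Section~\ref{sec8} deals with the number of iterations.

In all that follows, $\cH$ is a complex Hilbert space whose product $\la\cdot,\cdot\ra$ is antilinear in the first argument. The symbol $\|\cdot\|$ stands for the norm of $\cH$, for the operator norm, and for the $L^2$-norm of a real function of time. The $L^1$ and $L^\infty$ norms of such a function are $\|\cdot\|_1$ and $\|\cdot\|_\infty$. We write $L^2=L^2(0,T;\bbR)$, with scalar product $(\cdot,\cdot)$.

\section{Preliminary results}\label{sec2}

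Let $H$ be a self-adjoint operator on $\cH$ and $\mu$ a bounded self-adjoint operator with $\|\mu\|\leq1$. Let $e_1,\dots,e_N$, with $N\geq2$, be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_1,\dots,\lambda_N$. We denote by $E$ their span and by $P$ the orthogonal projection on $E$, and we set $P_c=I-P$ and $\mu_{jk}=\la e_j,\mu e_k\ra$. Our non-degeneracy assumption is the following.

\medskip
\noindent{\bf (ND)} The $N(N-1)$ frequencies $\lambda_j-\lambda_k$, $j\neq k$, are pairwise distinct, $\mu_{jk}\neq0$ for $j\neq k$, and the numbers $\mu_{11},\dots,\mu_{NN}$ are pairwise distinct.
\medskip

\noindent The rest of the spectrum enters only through the number
\beq\label{defD}
D=1+\int_0^T\|\mu e^{-itH}P_c\mu\|\,dt .
\eeq

\begin{remark}\label{pde}
Let $H=-\Delta+V$ on $L^2(\bbR^3)$, where $V$ is real, $|V(x)|\leq C(1+|x|)^{-s}$ with $s>3$, and zero is neither an eigenvalue nor a resonance. The bound states then span a finite dimensional space, which we take as $E$. Goldberg and Schlag \cite[Theorem 2]{GS} proved that $\|e^{-itH}P_c\|_{L^1\to L^\infty}\leq C|t|^{-3/2}$. Hence \emph{$D$ is bounded independently of $T$} if $\mu$ is the multiplication by a real function in $L^2\cap L^\infty$. When the frequencies are distinct, unique continuation shows that {\rm(ND)} holds for all $\mu$ outside finitely many hyperplanes. In dimension one, if $\int(1+|x|)^2|V|\,dx<\infty$, \cite[Theorem 1]{GS} gives $D\leq C(1+\sqrt T)$. For a finite-level system, $P=I$ and $D=1$.
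\end{remark}

Solutions are understood in the sense of Duhamel's formula. For $\var\in L^2$, the equation $i\partial_tu=(H-\var\mu)u$ has a unitary propagator, given by the Dyson series and real analytic in $\var$. Two such propagators differ in norm by at most the $L^1$-distance of the controls. If $\var_n\to\var$ weakly and the initial data converge in $\cH$, the solutions converge in $C([0,T];\cH)$ by \cite[Theorem 3.6]{BMS}.

\begin{lemma}\label{rad}
Let $I\subset[0,T]$ be an interval with an endpoint $t_0$, and let $u$ solve $i\partial_tu=Hu-\mu F$ on $I$, with $u(t_0)\in E$. Then
$$
\|\mu P_cu\|_{L^r(I;\cH)}\leq D\|F\|_{L^r(I;\cH)}\quad(r=2,\infty),\qquad
\sup_{t\in I}\|P_cu(t)\|^2\leq2D\|F\|^2_{L^2(I;\cH)} .
$$
\end{lemma}
\pf We have $P_cu(t)=i\int_{t_0}^te^{-i(t-s)H}P_c\mu F(s)\,ds$. The first estimate is Young's inequality for the kernel $k(t)=\|\mu e^{-itH}P_c\mu\|$, which is even. For the second one, we expand the square. This gives the bound $\iint k(s-s')\|F(s)\|\,\|F(s')\|\,ds\,ds'$, to which Young's inequality applies again. \qed

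Let $\uu$ be the space of skew-Hermitian operators on $E$, with the Euclidean product $X\cdot X'=\re\Tr(X^*X')$ and the associated norm $|\cdot|$. For $p,q\in E$ we set $q\wedge p=\frac12(|q\ra\la p|-|p\ra\la q|)\in\uu$. One checks that
\beq\label{wedge}
(q\wedge p)\cdot X=\re\la q,Xp\ra,\quad
2|q\wedge p|^2=\|q\|^2\|p\|^2-\re\big(\la q,p\ra^2\big),\quad
|\Tr (q\wedge p)|=|\im\la q,p\ra| .
\eeq
We denote by $Z(t)\in\uu$ the restriction of $ie^{itH}P\mu e^{-itH}$ to $E$, and by $R$ its constant norm $|Z(t)|$.

\begin{lemma}\label{alg}
Assume {\rm(ND)}. There exist $c_0,C_0>0$ such that, for all $p,q\in E$ and $M=q\wedge p$,
\beq\label{alg1}
\int_0^1\!\!\int_0^1\big(M\cdot[Z(s),Z(t)]\big)^2ds\,dt\geq c_0|M|^2,
\eeq
\beq\label{alg2}
\int_0^1\big(M\cdot Z(t)\big)^2dt+|\Tr M|^2\geq c_0|M|^2 .
\eeq
Moreover, given unit vectors $p,\varphi\in E$ and an integer $L\geq1$, there is $v\in L^2(-L,0;\bbR)$ such that
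\beq\label{alg3}
\Big(\int_{-L}^0v(t)Z(t)\,dt\Big)p\in\varphi+\bbC p,\qquad \|v\|^2\leq C_0/L .
\eeq
\end{lemma}
\pf The Hermitian matrix $4iM=|iq+p\ra\la iq+p|-|iq-p\ra\la iq-p|$ has at most one positive and at most one negative eigenvalue. The elements of $\uu$ with this property form a closed cone. By compactness, it is enough to check that the left hand sides of (\ref{alg1}) and (\ref{alg2}) vanish on this cone only at $0$.

Since $Z_{jk}(t)=i\mu_{jk}e^{i(\lambda_j-\lambda_k)t}$, the span of the $Z(t)$, $t\in[0,1]$, is generated by the elements of $\uu$ with zero diagonal and by $Z_d=i\operatorname{diag}(\mu_{jj})$. The commutators of the former include a basis of the traceless diagonal elements. Their commutators with $Z_d$ give all the elements with zero diagonal. Thus, if the left hand side of (\ref{alg1}) vanishes, $M$ is a multiple of the identity, and $M=0$ because $N\geq2$. If the left hand side of (\ref{alg2}) vanishes, $M$ is diagonal and traceless. Then $M=ir(|e_j\ra\la e_j|-|e_k\ra\la e_k|)$ for some $j\neq k$, and $0=M\cdot Z_d=r(\mu_{jj}-\mu_{kk})$ forces $r=0$.

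Consider now the map which sends $v\in L^2(0,1;\bbR)$ to the projection of $(\int_0^1vZ\,dt)p$ on $p^\perp\subset E$. Its real adjoint is $q\mapsto(q\wedge p)\cdot Z(\cdot)$. By (\ref{wedge}) and (\ref{alg2}), this adjoint is bounded below uniformly in $p$. The map is therefore onto, with a uniformly bounded right inverse. Since $Z(t-j)=e^{-ijH}Z(t)e^{ijH}$, the same holds on each interval $[-j,1-j]$. We obtain (\ref{alg3}) by producing $\varphi/L$, modulo $\bbC p$, on each of these $L$ intervals. \qed

\section{Optimization problem}\label{sec3}

Let $\psi_0\in E$ be a unit vector and let $O=POP\geq0$ satisfy $\|O\|=1$. We fix $\gamma\in(0,1]$ such that the spectrum of $O$ lies in $[0,1-\gamma]\cup\{1\}$. The basic example is the projection on a target state in $E$, for which $\gamma=1$. Given $\var\in L^2$, the state and the adjoint state solve
\beq\label{state}
i\partial_t\psi=(H-\var\mu)\psi,\quad\psi(0)=\psi_0,\qquad
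i\partial_t\chi=(H-\var\mu)\chi,\quad\chi(T)=O\psi(T).
\eeq
The yield and the cost functional, which is to be maximized, are
$$
Y(\var)=\la\psi(T),O\psi(T)\ra,\qquad J(\var)=Y(\var)-\alpha\|\var\|^2,\qquad\alpha>0 .
$$
Unless otherwise stated, the constants $c$, $C$ and those implied by $O(\cdot)$ depend only on the finite dimensional data $\lambda_j$, $\mu_{jk}$ and $O$. In particular they do not depend on $\alpha$, $T$, $D$ or $\psi_0$.

Lemma~\ref{rad}, applied with $F=\var\psi$ and $F=\var\chi$, shows that for $u=\psi$ or $u=\chi$ and all $t$,
\beq\label{cont}
\|\mu P_cu(t)\|\leq D\|\var\|_\infty,\qquad \|P_cu(t)\|^2\leq2D\|\var\|^2 .
\eeq
We shall also use the inequality $(O-1)(O-1+\gamma)\geq0$ in the following form. If $\|u\|=1$ and $Y_0=\la u,Ou\ra$, then
\beq\label{gap}
\|Ou\|^2-Y_0^2\geq(1-Y_0)(Y_0-1+\gamma).
\eeq

\section{Properties of the functional $J$}\label{sec4}

The functional $J$ is real analytic on $L^2$. The Dyson expansion gives
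$$J(\var+v)=J(\var)+(\nabla J(\var),v)+Q(v)+o(\|v\|^2),$$
where
\beq\label{grad}
\nabla J(\var)=2(h-\alpha\var),\qquad h(t)=\re\la\chi(t),i\mu\psi(t)\ra,
\eeq
\beq\label{hess}
Q(v)=\la\xi(T),O\xi(T)\ra+2\int_0^Tv\re\la\chi,i\mu\xi\ra\,dt-\alpha\|v\|^2,
\eeq
and $\xi$ solves $i\partial_t\xi=(H-\var\mu)\xi-v\mu\psi$, $\xi(0)=0$. We have $|h|\leq1$. By \cite{BMS}, the map $\var\mapsto h$ is compact, and hence so is its derivative. Therefore $Q(v)=(Bv,v)$, where $B$ is self-adjoint and $B+\alpha I$ is compact.

We say that $\var$ is {\it stable} if $\nabla J(\var)=0$ and $Q\leq0$. Every local maximizer is stable. We also set
$$M(t)=P\chi(t)\wedge P\psi(t).$$

\subsection{Gradient of $J$}

The first lemma shows that $h$ cannot be small at an intermediate yield unless ionization takes place.

\begin{lemma}\label{dom}
Assume {\rm(ND)} and $T\geq1$. For all $\var\in L^2$, with $Y=Y(\var)$,
$$(1-Y)(Y-1+\gamma)\leq C\big(\|h\|^2/T+D\|\var\|^2\big).$$
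\end{lemma}
\pf Set $\rho=\sqrt D\|\var\|$ and $\sigma^2=\|O\psi(T)\|^2-Y^2$. At all times, $\la\chi,\psi\ra=Y$ and $\|\chi\|=\|O\psi(T)\|$. Hence (\ref{wedge}) and (\ref{cont}) give $|M(t)|\geq\sigma/\sqrt2-C\rho$ and $|\Tr M(t)|\leq C\rho$. On an interval $[j,j+1]$, the propagator differs from the free one by at most $\|\var\|\leq\rho$. Thus $h(j+s)=M(j)\cdot Z(s)+O(\rho)$ for $s\in[0,1]$, and (\ref{alg2}) yields
$$\sigma^2\leq C\Big(\int_j^{j+1}h^2dt+\rho^2\Big).$$
It remains to average over $0\leq j<\lfloor T\rfloor$ and to use (\ref{gap}). \qed

\subsection{Hessian of $J$}

We now compare $Q$ with a quadratic form that involves only the bound states. The error does not grow with the length of the interval, as long as the product of this length and the amplitude of the field stays bounded.

Let $\var$ be bounded, $I=[t_0,t_0+L]\subset[0,T]$ and $t_*\in I$. We set
$$\omega=\|\var\|_\infty,\qquad\kappa=1+L\omega,\qquad p=P\psi(t_*),\qquad q=P\chi(t_*).$$
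Let $W(t)$ be the unitary propagator on $E$ of $P(H-\var(t)\mu)P$, normalized by $W(t_*)=I$. For $v\in L^2$ supported in $I$, we define
$$X(t)=iW(t)^{-1}P\mu W(t)\in\uu,\qquad y(t)=\int_{t_0}^tv(s)X(s)\,ds,\qquad y_1=y(t_0+L).$$

\begin{lemma}\label{trunc}
With this notation,
\beq\label{tr1}
Q(v)\geq\la\xi(T),O\xi(T)\ra+\re\la q,y_1^2p\ra+\int_IM(t_*)\cdot[y',y]\,dt-(\alpha+6D\kappa^2)\|v\|^2,
\eeq
and, for $t\in I$,
\beq\label{tr2}
\|P\xi(t)-W(t)y(t)p\|\leq2D\kappa\omega\sqrt L\,\|v\| .
\eeq
\end{lemma}
\pf The function $P\psi$ solves the equation of $Wp$ with the additional source $i\var P\mu P_c\psi$. By (\ref{cont}), we get $\|P\psi-Wp\|\leq D\omega^2L$ on $I$. The same holds for $\chi$. Using (\ref{cont}) again,
\beq\label{tr3}
\|\mu(\psi-Wp)\|\leq D\kappa\omega,\qquad\|\mu(\chi-Wq)\|\leq D\kappa\omega\qquad\hbox{on }I .
\eeq
Next, $\xi(t_0)=0$, and both $\|\xi(t)\|$ and $\|y(t)\|$ are at most $\|v\|_1\leq\sqrt L\|v\|$. Lemma~\ref{rad} with $F=\var\xi+v\psi$ gives
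\beq\label{tr4}
\|\mu P_c\xi\|_{L^2(I;\cH)}\leq D\kappa\|v\| .
\eeq
The difference $P\xi-Wyp$ vanishes at $t_0$. It solves the equation of $Wp$ with the source $i\var P\mu P_c\xi+ivP\mu(\psi-Wp)$. Estimate (\ref{tr2}) therefore follows from (\ref{tr3}) and (\ref{tr4}).

We now write
$$
\la\chi,i\mu\xi\ra=\la\chi,i\mu P_c\xi\ra+\la\chi,i\mu(P\xi-Wyp)\ra+\la\chi-Wq,i\mu Wyp\ra+\la q,Xyp\ra .
$$
We multiply by $v$ and integrate over $I$. By (\ref{tr4}), (\ref{tr2}) and (\ref{tr3}), the first three terms contribute at most $D\kappa(1+2L\omega+L\omega)\|v\|^2\leq3D\kappa^2\|v\|^2$ in modulus. For the last one, we use $2vXy=2y'y=(y^2)'+[y',y]$ and (\ref{wedge}). Inserting the result in (\ref{hess}), we obtain (\ref{tr1}). \qed

\section{A Riccati inequality and the stable critical points}\label{sec5}

The next lemma bounds the length of an interval on which a form of the type (\ref{tr1}) can be negative. Its proof rests on the angle $\Tr\arctan S$ of a solution $S$ of a Riccati equation, a classical device of matrix oscillation theory \cite{Reid}. Nothing is assumed about the way in which $X$ rotates, and the bound does not depend on the terminal term.

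\begin{lemma}\label{ric}
Let $S_1$ and $\Omega$ be real $n\times n$ matrices, with $S_1$ symmetric, $\Omega$ antisymmetric and $\|\Omega\|\leq1$. Let $\beta>0$, let $L\geq1$ be an integer and let $X\in C([0,L];\bbR^n)$ satisfy $|X|\leq R$. Assume that, for all $v\in L^2(0,L;\bbR)$ and $y(t)=\int_0^tvX\,ds$,
\beq\label{ric1}
S_1y(L)\cdot y(L)+2\int_0^L\Omega y\cdot y'\,dt\leq\frac\beta2\|v\|^2 .
\eeq
Then
\beq\label{ric2}
\sum_{j=0}^{L-1}\int_j^{j+1}\!\!\int_j^{j+1}\big(\Omega X(s)\cdot X(t)\big)^2ds\,dt\leq8\pi nR^2(\beta+8R^2).
\eeq
\end{lemma}
\pf -- {\it First Step} --\\
We solve backwards, among symmetric matrices, the equation
$$S'=-\beta^{-1}uu^{\top},\qquad u=(S-\Omega)X,\qquad S(L)=S_1 .$$
If $y'=vX$, a direct computation gives
$$\frac d{dt}(Sy\cdot y)+2\Omega y\cdot y'-\beta v^2=-\beta\big(v-\beta^{-1}u\cdot y\big)^2 .$$
Suppose that $S$ exists on $[t_0,L]$. We start from $y(t_0)=z$ and use the feedback $v=\beta^{-1}u\cdot y$. Then
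$$S(t_0)z\cdot z=S_1y(L)\cdot y(L)+\int_{t_0}^L(2\Omega y\cdot y'-\beta v^2)\,dt .$$
Write $y=z+\int_{t_0}^tvX\,ds$ and apply (\ref{ric1}) to $v$ extended by zero. The right hand side is then at most $C'|z|^2+C'|z|\,\|v\|-\frac\beta2\|v\|^2\leq C''|z|^2$, with constants independent of $t_0$. Since also $S(t_0)\geq S_1$, the solution cannot blow up. It exists on the whole of $[0,L]$.

\medskip\noindent -- {\it Second Step} --\\
Let $G=(S+i)^{-1}$. This matrix satisfies $G^\top=G$, $G^*G=(1+S^2)^{-1}$ and $\|G\|\leq1$. Hence
$$\frac d{dt}\Tr\arctan S=-\beta^{-1}|Gu|^2,\qquad G'=\beta^{-1}(Gu)(Gu)^\top .$$
Set $a_j=\beta^{-1}\int_j^{j+1}|Gu|^2dt$. The first identity shows that $\sum_ja_j\leq\pi n$. The second one shows that $\|G(t)-G(j)\|^2\leq\min(2,a_j)^2\leq2a_j$ on $[j,j+1]$. Let $\Gamma=G(S-\Omega)=I-G(i+\Omega)$. Then $\Gamma X=Gu$ and $\|\Gamma(t)-\Gamma(j)\|^2\leq8a_j$ on $[j,j+1]$. Consequently,
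\beq\label{ric3}
\int_j^{j+1}|\Gamma(j)X(t)|^2dt\leq2a_j(\beta+8R^2).
\eeq

\noindent -- {\it Third Step} --\\
Fix a time. For $x_1,x_2\in\bbR^n$, set $u_k=(S-\Omega)x_k$. Since $x_2=Gu_2+G(\Omega+i)x_2$, we have
$$u_1^\top x_2=u_1^\top Gu_2+(\Gamma x_1)^\top(\Omega+i)x_2 .$$
We exchange the indices and subtract. The first terms on the right cancel, while $u_1^\top x_2-u_2^\top x_1=-2\Omega x_1\cdot x_2$. Therefore
$$|\Omega x_1\cdot x_2|\leq|\Gamma x_1|\,|x_2|+|x_1|\,|\Gamma x_2| .$$
With $\Gamma=\Gamma(j)$ and (\ref{ric3}), this bounds the $j$-th term of (\ref{ric2}) by $8R^2a_j(\beta+8R^2)$. Summing over $j$ ends the proof. \qed

We can now describe all the stable critical points.

\begin{theorem}\label{land}
Assume {\rm(ND)}. There is a constant $C_*$, depending only on the $\lambda_j$, the $\mu_{jk}$ and $O$, such that if $T>0$ and $\alpha\geq C_*D$, every stable control satisfies
\beq\label{good}
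\|\var\|_\infty\leq\frac{C_*}T,\qquad
1-Y(\var)\leq C_*\Big(\frac{\alpha^2}{T^2}+\frac DT\Big),\qquad
1-J(\var)\leq C_*\frac\alpha T .
\eeq
\end{theorem}
\pf We assume that $\alpha\geq4D$, and we shall increase this threshold by a constant factor. Recall that $D\geq1$.

\medskip\noindent -- {\it First Step: the amplitude of the field} --\\
By (\ref{grad}), $\var=h/\alpha$ is continuous and $\omega=\|\var\|_\infty\leq1/\alpha$. Let $m=|M(t_*)|\leq1$ be the maximum of $|M|$ on $[0,T]$. By (\ref{cont}), $|h(t)-M(t)\cdot Z(0)|\leq2D\omega$. Hence $\alpha\omega\leq Rm+2D\omega$, and so
\beq\label{omega}
\omega\leq2Rm/\alpha .
\eeq
Suppose that $m>0$. Let $K\geq1$ be a constant to be chosen and let $L=\lceil K\alpha/m\rceil\leq2K\alpha/m$. We claim that $L>T$.

If not, we choose an interval $I=[t_0,t_0+L]\subset[0,T]$ containing $t_*$. By (\ref{omega}), $\kappa\leq1+4KR$. We require that $\alpha\geq6D(1+4KR)^2$. Since $Q\leq0$ and $O\geq0$, (\ref{tr1}) gives, for all $v$ supported in $I$,
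$$\re\la q,y_1^2p\ra+\int_IM(t_*)\cdot[y',y]\,dt\leq2\alpha\|v\|^2 .$$
Define an operator $\Omega$ on $\uu$ by $2m\,\Omega x_1\cdot x_2=M(t_*)\cdot[x_2,x_1]$. It is antisymmetric and $\|\Omega\|\leq1$. After division by $m$, the last inequality is (\ref{ric1}) with $n=N^2$ and $\beta=4\alpha/m$. As $\alpha/m\geq1$, the right hand side of (\ref{ric2}) is at most $C_1\alpha/m$, where $C_1=32\pi N^2R^2(1+2R^2)$.

To bound the left hand side of (\ref{ric2}) from below, set $W_j=W(t_0+j)$. For $s\in[0,1]$,
$$X(t_0+j+s)=W_j^{-1}Z(s)W_j+O(\omega).$$
Moreover $W_jM(t_*)W_j^{-1}=W_jq\wedge W_jp$ has norm $m$. By (\ref{alg1}), each term of (\ref{ric2}) is at least $c_0/8$ once $\alpha$ exceeds a constant, because $\omega\leq1/\alpha$. Thus $c_0L/8\leq C_1\alpha/m$. This is impossible if we take $K=1+8C_1/c_0$, and the claim is proved.

It follows that $T<2K\alpha/m$. With $\tau=\alpha/T$ and (\ref{omega}), we have obtained
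\beq\label{step1}
m\leq C\tau,\qquad\omega\leq C/T .
\eeq
These bounds also hold if $m=0$. In particular $\alpha\|\var\|^2\leq C\tau$.

\medskip\noindent -- {\it Second Step: the final state} --\\
If $\tau$ exceeds a fixed positive constant, (\ref{good}) follows from (\ref{step1}) and $Y\geq0$. We may thus suppose that $\tau$ is small. Set $p=P\psi(T)$, so that $\chi(T)=Op$. By (\ref{cont}) and (\ref{step1}),
\beq\label{ion}
1-\|p\|^2\leq CD/T\leq C\tau .
\eeq
Let $\hat p=p/\|p\|$, $Y_0=\la\hat p,O\hat p\ra$ and $\sigma=\|(O-Y_0)\hat p\|$. By (\ref{wedge}), $|M(T)|=\|p\|^2\sigma/\sqrt2$, and so $\sigma\leq C\tau$.

If $Y_0\geq1-\gamma/2$, then (\ref{gap}) gives $1-Y_0\leq2\sigma^2/\gamma\leq C\tau^2$. Since $Y=\|p\|^2Y_0$, the estimates (\ref{good}) follow from (\ref{step1}) and (\ref{ion}).

\medskip\noindent -- {\it Third Step: exclusion of the lower eigenvalues of $O$} --\\
Suppose finally that $Y_0<1-\gamma/2$. Let $\varphi\in E$ be a unit vector with $O\varphi=\varphi$, and let $K'\geq1$ be a constant to be chosen. We apply Lemma~\ref{trunc} with
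$$L=\lceil K'\alpha\rceil,\qquad I=[T-L,T],\qquad t_*=T .$$
For $\tau$ small in terms of $K'$, we have $L\leq T$ and $L\omega\leq CK'\tau\leq1$, so that $\kappa\leq2$. By (\ref{alg3}), there is $v$ supported in $I$ such that $\|v\|^2\leq C/L$ and
$$\Lambda=\int_Iv(t)Z(t-T)\,dt\quad\hbox{satisfies}\quad\Lambda\hat p=\varphi+\zeta\hat p,\quad\zeta\in\bbC .$$
The quantities $\|v\|_1$, $|\Lambda|$ and $|\zeta|$ are bounded by a constant $C$ independent of $K'$.

On $I$ we have $X(t)=Z(t-T)+O(L\omega)$, whence $y_1=\Lambda+O(K'\tau)$. Since $D\omega\leq C\tau$, (\ref{tr2}) and (\ref{ion}) give $P\xi(T)=\Lambda\hat p+O(K'\tau)$. We also have $Op=Y_0\hat p+O(\tau)$ and $\Lambda^*=-\Lambda$. Therefore
$$
\la\xi(T),O\xi(T)\ra+\re\la Op,y_1^2p\ra=\la\Lambda\hat p,(O-Y_0)\Lambda\hat p\ra+O(K'\tau)=1-Y_0+O(K'\tau).
$$
The integral in (\ref{tr1}) is $O(m\|v\|_1^2)=O(\tau)$, and $(\alpha+6D\kappa^2)\|v\|^2\leq C/K'$. Hence
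$$Q(v)\geq\gamma/2-CK'\tau-C/K' .$$
This is positive if we first take $K'$ large and then $\tau$ small, which contradicts the stability of $\var$. \qed

\section{Optimizing sequence}\label{sec6}

This section and Theorem~\ref{avoid} below use neither (ND) nor the value of $D$. Their constants may depend on all the data.

\subsection{Definition of the sequence}

Let $\delta,\eta\in(0,2)$ and $\var^0\in L^2$. Given $\var^k$ and its state $\psi^k$, the scheme of Maday and Turinici \cite{MT} solves successively
\beq\label{back}
\left\{\begin{array}{l}
i\partial_t\chi^k=(H-\et^k\mu)\chi^k,\qquad\chi^k(T)=O\psi^k(T),\\[1mm]
\et^k=(1-\eta)\var^k+\frac\eta\alpha\,g^k,\qquad g^k=-\im\la\chi^k,\mu\psi^k\ra,
\end{array}\right.
\eeq
\beq\label{forw}
\left\{\begin{array}{l}
i\partial_t\psi^{k+1}=(H-\var^{k+1}\mu)\psi^{k+1},\qquad\psi^{k+1}(0)=\psi_0,\\[1mm]
\var^{k+1}=(1-\delta)\et^k+\frac\delta\alpha\,\widetilde g^k,\qquad\widetilde g^k=-\im\la\chi^k,\mu\psi^{k+1}\ra .
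\end{array}\right.
\eeq
The choice $\delta=\eta=1$ is the algorithm of Zhu and Rabitz. In the interaction picture, (\ref{back}) and (\ref{forw}) are ordinary differential equations in $\cH$ with polynomial right hand sides, and they preserve the norm. They have unique global solutions. These depend analytically on the data by the implicit function theorem, the linearized equations being of Volterra type. Thus $\var^{k+1}=\Phi(\var^k)$ for a real analytic map $\Phi:L^2\to L^2$, which fixes every critical point of $J$. We have
\beq\label{Phi}
\Phi(\var)=\nu\var+\mathcal K(\var),\qquad\nu=(1-\delta)(1-\eta)\in(-1,1),
\eeq
where $\mathcal K(\var^k)$ is a fixed linear combination of $g^k$ and $\widetilde g^k$. Since $|g^k|,|\widetilde g^k|\leq1$, the range of $\mathcal K$ is bounded. By \cite{BMS}, $\mathcal K$ is compact.

\subsection{Properties of the sequence}

The next two lemmas are essentially those of \cite{MT,BS}. We include short proofs, since our setting is more general and we need the explicit constants.

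\begin{lemma}\label{mono}
For all $k$,
\beq\label{mono1}
J(\var^{k+1})-J(\var^k)\geq\alpha\Big(\frac2\delta-1\Big)\|\var^{k+1}-\et^k\|^2+\alpha\Big(\frac2\eta-1\Big)\|\et^k-\var^k\|^2,
\eeq
\beq\label{mono2}
\|\nabla J(\var^k)\|\leq2\Big(T+\frac\alpha\eta\Big)\|\et^k-\var^k\| .
\eeq
\end{lemma}
\pf Since $O\geq0$, we have $Y(\var^{k+1})-Y(\var^k)\geq2\re\la\chi^k(T),\psi^{k+1}(T)-\psi^k(T)\ra$. Differentiating this product in time shows that the right hand side equals
$$2(\var^{k+1}-\et^k,\widetilde g^k)+2(\et^k-\var^k,g^k).$$
Substituting $g^k=\alpha\var^k+\frac\alpha\eta(\et^k-\var^k)$ and $\widetilde g^k=\alpha\et^k+\frac\alpha\delta(\var^{k+1}-\et^k)$ gives (\ref{mono1}). The function $h$ associated with $\var^k$ satisfies $|h-g^k|\leq\|\et^k-\var^k\|_1$ pointwise. Together with the same formula for $g^k$, this gives (\ref{mono2}). \qed

\begin{lemma}\label{conv}
For every $\var^0\in L^2$, the sequence $(\var^k)$ converges in $L^2$ to a critical point $\var^\infty$ of $J$. If $\var^*$ is a local maximizer, then $J(\var^\infty)\leq J(\var^*)$ for all $\var^0$ close enough to $\var^*$.
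\end{lemma}
\pf The Hessian of the analytic functional $J$ is a Fredholm operator. The \L ojasiewicz--Simon inequality (see \cite{HJ} or the appendix of \cite{BS}) then states that each critical point $\var^*$ has a neighborhood $\mathcal U$ on which, for some $c>0$ and $\theta\in(0,\frac12]$,
\beq\label{loja}
\|\nabla J(\var)\|\geq c\,|J(\var)-J(\var^*)|^{1-\theta}.
\eeq
By (\ref{Phi}), the sequence $\var^k=\nu^k\var^0+\sum_{j<k}\nu^{k-1-j}\mathcal K(\var^j)$ is bounded, hence precompact. By Lemma~\ref{mono}, a limit point $\var^*$ is critical and $E_k=J(\var^*)-J(\var^k)$ decreases to $0$. If $E_k=0$ for some $k$, the sequence is eventually constant. Otherwise, concavity, Lemma~\ref{mono} and (\ref{loja}) give, whenever $\var^k\in\mathcal U$,
$$E_k^\theta-E_{k+1}^\theta\geq\theta E_k^{\theta-1}(E_k-E_{k+1})\geq c'\|\var^{k+1}-\var^k\| .$$
Summing these inequalities, we see that once an iterate is close enough to $\var^*$, the sequence stays in $\mathcal U$ and has finite length. It therefore converges to $\var^*$.

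If $\var^*$ is a local maximizer, we shrink $\mathcal U$ so that $J\leq J(\var^*)$ on $\mathcal U\cup\Phi(\mathcal U)$. The same inequalities then confine to $\mathcal U$ every sequence that starts close enough to $\var^*$. \qed

\section{Convergence of the sequence}\label{sec7}

We call a set $\mathcal S\subset L^2$ {\it flat} if there is an open ball $\mathcal B$ such that $x-x'\neq rb$ for all $x,x'\in\mathcal S$, $b\in\mathcal B$ and $r\in\bbR\setminus\{0\}$. We call a set {\it thin} if it is contained in a countable union of flat sets. By separability, a locally flat set is thin.

The closure of a flat set is flat with the same ball $\mathcal B$. It thus meets each line with direction in $\mathcal B$ at most once, and has empty interior. Given a Gaussian measure with full support, we may choose such a direction in its Cameron--Martin space, which is dense, and apply Fubini's theorem. Hence {\it thin sets are meagre, and null for every Gaussian measure with full support on $L^2$}.

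\begin{lemma}\label{thin}
If $\delta\neq1$ and $\eta\neq1$, the preimage of a thin set by $\Phi$ is thin.
\end{lemma}
The proof is postponed to the appendix. The strategy of the next theorem is the one used by Lee et al. \cite{Lee} for first order methods in finite dimension. They assume that the differential of the iteration map is everywhere invertible. Here Lemma~\ref{thin} replaces this assumption, and no step size has to be small.

\begin{theorem}\label{avoid}
Let $\alpha,T>0$ and $\delta,\eta\in(0,2)\setminus\{1\}$. The set of the initial guesses $\var^0\in L^2$ for which $\var^\infty$ is not stable is thin.
\end{theorem}
\pf Let $\var^*$ be a critical point which is not stable, let $Q(v)=(Bv,v)$ be the corresponding form, and let $A=\Phi'(\var^*)$. By Lemma~\ref{mono}, $J(\Phi(\var))-J(\var)\geq c\|\nabla J(\var)\|^2$ for all $\var$. Expanding to second order at $\var^*$, we get
$$Q(Av)-Q(v)\geq4c\|Bv\|^2 .$$
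Since $B+\alpha I$ is compact, $B$ has a smallest positive eigenvalue $b$, and $\|Bv\|^2\geq b\,Q(v)$ for all $v$. If $Q(v)>0$, it follows that $Q(A^nv)\geq(1+4cb)^nQ(v)$. The spectral radius of $A$ is therefore greater than $1$.

By (\ref{Phi}), $A-\nu I$ is compact, so the spectrum of $A$ outside the closed unit disc is a finite non-empty set. There are thus an invariant splitting $L^2=F_+\oplus F_-$ with $F_+\neq\{0\}$, numbers $1<r_-<r_+$, and an equivalent norm $|z|=\max(|z_+|,|z_-|)$ such that
$$|Az_+|\geq r_+|z_+|,\qquad|Az_-|\leq r_-|z_-| .$$
Let $\mathcal U$ be an open ball centered at $\var^*$ on which $\Phi-A$ has a Lipschitz constant $s<(r_+-r_-)/2$. Let $\mathcal S$ be the set of the points whose forward orbit stays in $\mathcal U$. Suppose that two distinct points of $\mathcal S$ have a difference $z$ with $|z_+|\geq|z_-|$. The difference $z'$ of their images then satisfies
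$$|z'_+|\geq(r_+-s)|z_+|,\qquad|z'_-|\leq(r_-+s)|z_+|\leq|z'_+| .$$
As $r_+-s>1$, iterating contradicts the boundedness of $\mathcal U$. Hence $\mathcal S$ is flat.

Countably many such balls $\mathcal U_n$ cover the critical points which are not stable. If $\var^\infty$ is one of these points, then $\var^k\in\mathcal S_n$ for some $n$ and $k$. Thus $\var^0$ lies in $\bigcup_{n,k}\Phi^{-k}(\mathcal S_n)$, which is thin by Lemma~\ref{thin}. \qed

We come to the main result. By Remark~\ref{pde}, it contains the statement (\ref{intro}).

\begin{theorem}\label{main}
Assume {\rm(ND)}. Let $T>0$, $\alpha\geq C_*D$ and $\delta,\eta\in(0,2)\setminus\{1\}$. For every initial guess $\var^0\in L^2(0,T)$ outside a thin set, the sequence $(\ref{back})$--$(\ref{forw})$ converges in $L^2(0,T)$ to a control $\var^\infty$ which satisfies $(\ref{good})$. In particular,
$$J(\var^\infty)\geq\sup_{L^2}J-C_*\frac\alpha T .$$
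Suppose in addition that $\alpha\leq T$ and that $d=\inf_t\operatorname{dist}\big(e^{-itH}\psi_0,\ker(O-1)\big)>0$. Then
$$1-J(\var^\infty)\leq\frac{4C_*}{\gamma d^2}\,\Big(1-\sup_{L^2}J\Big).$$
\end{theorem}
\pf The first assertion follows from Lemma~\ref{conv} and Theorems~\ref{land} and~\ref{avoid}. For the second one, let $\var$ be any control and set $r=\|\var\|_1$. Since $\|\psi(T)-e^{-iTH}\psi_0\|\leq r$, we have
$$1-J(\var)\geq\gamma\max(d-r,0)^2+\frac{\alpha r^2}T\geq\frac{d^2}4\min\Big(\gamma,\frac\alpha T\Big)\geq\frac{\gamma d^2}4\,\frac\alpha T .$$
We conclude by (\ref{good}). \qed

\begin{remark}
If $\delta=1$ or $\eta=1$, we do not know whether Lemma~\ref{thin} holds. However, the critical set of $J$ is compact, and $J$ is locally constant on it by $(\ref{loja})$. There are thus finitely many critical values. When a limit is not stable, one may restart from $\var^\infty+sv$, with $Q(v)>0$ and $s$ small, and the next limit has a strictly higher value. For $\alpha\geq C_*D$ and any $\delta,\eta\in(0,2)$, a control satisfying $(\ref{good})$ is therefore reached from every initial guess after finitely many restarts.
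\end{remark}

\begin{remark}
The coupling condition in {\rm(ND)} cannot be dropped. If $\mu_{12}=0$, $\psi_0=e_1$ and $O=|e_2\ra\la e_2|$, then $Y(\var)\leq\|\var\|_1^4/4$. Hence $\var=0$ is a local maximizer with zero yield for all $\alpha$ and $T$.
\end{remark}

We now show that the loss $\alpha/T$ in Theorem~\ref{main} does occur.

\begin{theorem}\label{sharp}
There is a two-level system satisfying {\rm(ND)} with the following property. If $\alpha\geq1$, $T\in2\pi\bbN$ and $T/\alpha$ is large enough, then $\max J=1$, whereas $J(\var^\infty)\leq1-16\alpha/T$ for a non-empty open set of initial guesses.
\end{theorem}
\pf We take
$$H=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
\mu=\begin{pmatrix}0&b\\b&1/2\end{pmatrix},\quad b=\frac1{50\pi},\quad
\psi_0=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix},\quad O=|\psi_0\ra\la\psi_0| .$$
Then $J(0)=1$. Write the ratio of the second component of $\psi$ to the first as $\zeta=e^{-it+\ell}$, with $\ell(0)=0$. The equation becomes
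$$\ell'=i\var\Big(\frac12+b(\zeta^{-1}-\zeta)\Big).$$
Suppose that $\|\var\|^2\leq25\pi^2/T$, so that $\|\var\|_1\leq5\pi$. As long as $|\re\ell|\leq1/2$, we have $|\zeta^{-1}-\zeta|\leq3$, and hence
\beq\label{wind}
\Big|\ell(t)-\frac i2\int_0^t\var\,ds\Big|\leq3b\|\var\|_1\leq\frac3{10}.
\eeq
By continuity, (\ref{wind}) holds on the whole of $[0,T]$. By \cite{BMS}, the set
$$\mathcal A=\big\{\var:\ \|\var\|^2\leq25\pi^2/T,\ |\im\ell(T)-2\pi|\leq\pi\big\}$$
is weakly compact, and $J$ is weakly upper semicontinuous.

The constant control $\var=4\pi/T$ belongs to $\mathcal A$. For this control, the eigenvalues of $H-\var\mu$ are $O(T^{-2})$ and $1-2\pi/T+O(T^{-2})$, and the eigenvectors are within $O(1/T)$ of those of $H$. The propagator at time $T$ is thus $I+O(1/T)$, and $J(\var)\geq1-16\pi^2\alpha/T-O(T^{-2})$. If $T/\alpha$ is large, a maximizer $\var^*$ of $J$ on $\mathcal A$ therefore satisfies
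$$J(\var^*)>1-25\pi^2\alpha/T\geq1/2 .$$
In particular $\|\var^*\|^2<25\pi^2/T$. Moreover $|\im\ell(T)-2\pi|<\pi$ at $\var^*$. Indeed, in the case of equality $\zeta(T)$ is negative, and then $Y=|1+\zeta(T)|^2/(2+2|\zeta(T)|^2)\leq1/2$.

So $\var^*$ is interior to $\mathcal A$, and it is a local maximizer of $J$. By (\ref{wind}), $\int_0^T\var^*dt>4$, whence $J(\var^*)\leq1-16\alpha/T$. The result follows from Lemma~\ref{conv}. \qed

\section{Rate of convergence}\label{sec8}

The rates obtained in \cite{BS} are asymptotic and involve the unknown exponent in (\ref{loja}). The following bound on the yield holds from the first iteration on. It has no exceptional set, and it includes the algorithm of Zhu and Rabitz. When $O$ is the projection on a target state, the only condition on the initial guess is $J(\var^0)>0$.

\begin{theorem}\label{rate}
Assume {\rm(ND)}. Let $\delta,\eta\in(0,2)$, $T\geq1$ and $0<\alpha\leq T$, and suppose that $g_0=J(\var^0)-1+\gamma>0$. Then
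$$1-Y(\var^\infty)\leq C\Big(\frac\alpha T+\frac D\alpha\Big),$$
and, for all $k\geq1$,
$$\min_{0\leq j<k}\big(1-Y(\var^j)\big)\leq C\Big(\frac\alpha T+\frac D\alpha\Big)+C_\eta\,\frac T{\alpha\,g_0\,k}.$$
Here $C$ depends only on the $\lambda_j$, the $\mu_{jk}$ and $O$, and $C_\eta$ depends in addition on $\eta$.
\end{theorem}
\pf Let $\var$ be one of the $\var^j$, or $\var^\infty$. By monotonicity, $Y(\var)-1+\gamma\geq\alpha\|\var\|^2+g_0$. By (\ref{grad}), $\|h\|^2\leq2\alpha^2\|\var\|^2+\frac12\|\nabla J(\var)\|^2$. Dividing the inequality of Lemma~\ref{dom} by $Y(\var)-1+\gamma$, we obtain
$$1-Y(\var)\leq C\Big(\frac\alpha T+\frac D\alpha\Big)+\frac C{Tg_0}\|\nabla J(\var)\|^2 .$$
This proves the first claim. Since $0<J(\var^0)\leq J(\var^k)\leq1$, Lemma~\ref{mono} also gives
$$\sum_{j<k}\|\nabla J(\var^j)\|^2\leq\frac{4(T+\alpha/\eta)^2}{\alpha(2/\eta-1)}\leq\frac{4(1+1/\eta)^2}{2/\eta-1}\,\frac{T^2}\alpha .$$
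The second claim follows by choosing the smallest term of this sum. \qed

\begin{remark}
For the three dimensional equation of Remark~\ref{pde}, the choice $\alpha=\sqrt T$ gives a yield $1-O(T^{-1/2})$ within $\lceil T/g_0\rceil$ iterations. Systems with infinitely many bound states, such as those with a Coulomb or a confining potential, are not covered in a useful way, since $D$ is then in general of order $T$.
\end{remark}

\section*{Appendix: Proof of Lemma \ref{thin}}

Here $\nu\neq0$. By (\ref{Phi}), $\Phi'(x)$ is a Fredholm operator of index $0$ for every $x\in L^2$. Let $\Sigma$ be the closed set of the points where it is not invertible.

We first show that $\Sigma\neq L^2$. Given $w\in L^2$, the map $x\mapsto\nu^{-1}(w-\mathcal K(x))$ is compact and has a bounded range. It has a fixed point by Schauder's theorem, so $\Phi$ is onto. By the Sard--Smale theorem \cite{Smale}, a smooth Fredholm map between separable Hilbert spaces has regular values. At any preimage of such a value, $\Phi'$ is onto, hence invertible.

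Next, we show that $\Sigma$ is thin. Near a point $x_0$, write $\Phi'(x)$ in blocks adapted to the kernel and the range of $\Phi'(x_0)$. The determinant $f(x)$ of the finite dimensional Schur complement is analytic, and $\Sigma=\{f=0\}$ in a ball around $x_0$. By analytic continuation, the interior of $\Sigma$ is closed. As $L^2$ is connected and $\Sigma\neq L^2$, this interior is empty. Hence $f$ vanishes to a finite order at each of its zeros $x$. There is then a partial derivative $g$ of $f$, possibly of order zero, along a fixed orthonormal basis, such that $g(x)=0$ and $\nabla g(x)\neq0$. Near $x$, the function $g$ is strictly monotonic in all the directions close to $\nabla g(x)$. Each of the countably many sets $\{g=0,\ \nabla g\neq0\}$ is therefore locally flat, and $\Sigma$ is thin.

Finally, let $\mathcal S$ be flat, with a ball $\mathcal B$ centered at $b_0$. Let $x_0\notin\Sigma$ and $b_1=\Phi'(x_0)^{-1}b_0$. If $x$ and $x'$ are close to $x_0$ and $x-x'=rb$, with $r\neq0$ and $b$ close to $b_1$, then
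$$\Phi(x)-\Phi(x')=r\int_0^1\Phi'\big(x'+s(x-x')\big)b\,ds\in r\mathcal B .$$
The points $\Phi(x)$ and $\Phi(x')$ thus cannot both belong to $\mathcal S$. This shows that $\Phi^{-1}(\mathcal S)\setminus\Sigma$ is locally flat, so that $\Phi^{-1}(\mathcal S)$ is thin. \qed

\end{document}
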